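\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{The}{Theorem}[section]
\newtheorem{Pro}[The]{Proposition}
\newtheorem{Lem}[The]{Lemma}
\newtheorem{Cor}[The]{Corollary}
\newtheorem*{The*}{Theorem}
\theoremstyle{definition}
\newtheorem{Def}[The]{Definition}
\newtheorem{Rem}[The]{Remark}
\newtheorem*{Rem*}{Remark}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Coef}{Coef}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\ind}{ind}
\newcommand{\cell}[1]{\langle #1\rangle}
\newcommand{\Hk}{\mathcal H_R}
\newcommand{\BT}{\mathcal B}
\newcommand{\TC}{\mathcal T}

\title{Coefficient systems and geodesic systems of idempotents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
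Wang and Lanard identified the representations of a reductive $p$-adic group cut out by a consistent system of idempotents with coefficient systems on the building, under a condition on the supports of the idempotents. We prove such an equivalence, with no condition on supports, for locally profinite groups acting on proper CAT(0) complexes, and more generally on cell spaces with enough convex functions. Under the support condition we extend it to derived categories and prove a converse. We deduce a conjecture of Hristova and Rumynin for proper CAT(0) complexes. We also describe the whole category of smooth representations of a reductive $p$-adic group, or of a maximal Kac--Moody group over a finite field, by coefficient systems.
\end{abstract}

\maketitle

\section*{Introduction}

Consider the group $G$ of rational points of a connected reductive group over a non-archimedean local field of residue characteristic $p$, its Bruhat--Tits building $\BT$, and a commutative ring $R$ containing $1/p$. A coefficient system assigns an $R$-module $V_\sigma$ to each facet $\sigma$, with transitive maps $V_\sigma\to V_\tau$ towards the faces $\tau\le\sigma$. If it is equivariant, its homology groups are representations of $G$.

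Schneider and Stuhler \cite{SS} resolved complex representations by coefficient systems of invariant vectors. Meyer and Solleveld \cite{MS} replaced the invariants by the images of a consistent system of idempotents $e=(e_\sigma)$ in the Hecke algebra $\Hk(G)$. They showed that $\Gamma_e(V)=(e_\sigma V)_\sigma$ resolves every $V$ in the category $\Rep^e_R(G)$ of smooth representations with $V=\sum e_\sigma V$. Resolutions on subdivisions of $\BT$ appear in \cite{BKV,BS}.

Suppose now that $e$ satisfies the support condition
\begin{equation}\label{star}
e_\sigma\in\Hk(G_\tau)\quad\text{for all }\tau\le\sigma,\tag{$\ast$}
\end{equation}
where $G_\tau$ is the stabilizer of $\tau$. Wang \cite{Wang} for $\mathrm{GL}_n$, and Lanard \cite{Lan} for every reductive $G$, proved that $\Gamma_e$ is an equivalence from $\Rep_R^e(G)$ onto the equivariant systems with $V_\sigma\simeq e_\sigma V_\tau$. The equivalences of blocks of Dat \cite{Dat} and of Dat and Fintzen \cite{DF} rely on this theorem.

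These proofs use the walls and apartments of an affine building, and much less is known for other spaces. With Kac--Moody groups in mind, Hristova and Rumynin \cite[\S5]{HR} conjectured that the Schneider--Stuhler complex of a geodesic system of subgroups is exact on a CAT(0) complex. They proved this in dimension one.

\medskip

We show that convexity is all that the theory needs. We work with \emph{convex cell spaces} $X$ (Definition \ref{defspace}). They include the \emph{CAT(0) complexes}, which in this paper are always proper metric spaces. A system of idempotents is \emph{geodesic} if it decreases as the cell grows and if $e_xe_ze_y=e_xe_y$ for all points $z\in[x,y]$. A \emph{geodesic splitting} of a coefficient system is a transitive family of retractions $V_\tau\to V_\sigma$ which satisfies this relation near each point. Our first result involves no group and holds over any ring.

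\begin{The*}[Theorems \ref{thmacyclic} and \ref{thmglobal}]
A coefficient system $\Gamma$ with a geodesic splitting on a convex cell space $X$ has no homology in positive degrees. If $X$ is a CAT(0) complex, the splitting comes from a unique geodesic system of idempotents of $H_0(X,\Gamma)$.
\end{The*}

Now let $G$ be a locally profinite group acting on $X$, with a compact open subgroup whose pro-order is invertible in $R$. Let $e$ be an equivariant geodesic system in $\Hk(G)$. Inside the category $\Coef_G$ of smooth equivariant coefficient systems we define a full subcategory $\Coef_e$. Under \eqref{star} it is given by the condition of Wang and Lanard.

\begin{The*}[Theorems \ref{thmeq} and \ref{thmder}]
The functor $\Gamma_e:\Rep_R^e(G)\to\Coef_e$ is an equivalence, with quasi-inverse $H_0(X,-)$. If \eqref{star} holds, it also identifies the unbounded derived category of $\Rep_R^e(G)$ with the full subcategory of $D(\Coef_G)$ of complexes with homology in $\Coef_e$.
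\end{The*}

The freedom to change the space is useful even for reductive groups. On $\BT$ there are finitely many orbits of facets, so $\Rep^e_R(G)$ has bounded depth. Larger spaces remove this restriction.

\begin{The*}[Theorems \ref{thmred} and \ref{thmKM}]
Let $G$ be a reductive $p$-adic group, or a maximal Kac--Moody group over a finite field of characteristic $p$, and let $p\in R^\times$. There are a convex cell space and a geodesic system $e$ satisfying \eqref{star} such that $\Coef_e$ is equivalent to the category $\Rep_R(G)$ of all smooth representations. In the Kac--Moody case, every finitely generated admissible representation over a field of characteristic zero has a finite resolution by finitely generated projective representations.
\end{The*}

\begin{Rem*}
\begin{enumerate}
\item Consistent systems on $\BT$ are geodesic, so both main theorems of \cite{Lan} are special cases.
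\item Corollary \ref{corHR} proves the conjecture of \cite{HR} when the metric is proper, which covers the Davis buildings for which it was made. We do not treat non-proper metrics. The variant in \cite[\S3.9]{Rum}, where only geodesics between vertices are tested, is false (Remark \ref{remvertex}).
\item On a CAT(0) complex, among the systems which satisfy \eqref{star} and are geodesic near each point, only the geodesic ones give the equivalence (Proposition \ref{proconverse}).
\item Without \eqref{star}, the definition of $\Coef_e$ involves cells as far away as the support of $e_\sigma$ reaches. We do not know whether a condition on single stars would suffice.
\end{enumerate}
\end{Rem*}

As in \cite{MS,Wang,Lan}, acyclicity comes from Mayer--Vietoris sequences. Instead of cutting along walls, we add one star at a time, in the order given by a strictly convex function. This is Morse theory in the spirit of \cite{BB}; the chambers of a building are ordered by distance for a related purpose in \cite{BCM}. Each star contributes homology in degree zero only. Our split systems resemble the double representations of Kapranov and Schechtman \cite{KS}, and these contributions resemble the vanishing cycles of \cite{FKS}, although no result of those papers is used.

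\medskip

The paper has five sections. Section \ref{secdef} contains the definitions. Section \ref{secheight} proves acyclicity, and Section \ref{secglobal} constructs the idempotents on $H_0$. The equivalences are established in Section \ref{seceq} and applied in Section \ref{secapp}.

\section{Convex cell spaces and geodesic systems}\label{secdef}

Let $X$ be a non-empty Hausdorff space with two structures. The first is a locally finite partition into non-empty sets called \emph{cells}. We require that the closure of a cell be a union of cells, and that distinct cells have distinct closures. We write $\tau\le\sigma$ if $\tau\subseteq\bar\sigma$. The set $\St(\tau)=\{\sigma:\sigma\ge\tau\}$ is finite, and the union of its cells is open. The cell of a point $x$ is denoted by $\cell x$, or simply by $x$ in indices.

The second structure is a continuous path $\gamma_{xy}:[0,1]\to X$ from $x$ to $y$ for all $x,y$, such that
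\[
\gamma_{x'y'}(t)=\gamma_{xy}((1-t)a+tb)\quad\text{if }x'=\gamma_{xy}(a),\ y'=\gamma_{xy}(b).
\]
Its image is the \emph{segment} $[x,y]$. Convexity of sets and functions refers to these paths. A \emph{height function} is a continuous, strictly convex function $f:X\to\mathbb R$ such that all the sets $\{f\le t\}$ are compact. The maximum of two height functions is a height function.

\begin{Def}\label{defspace}
We call $X$ a \emph{convex cell space} if the closure of each cell is convex and each point is the minimum point of some height function. A \emph{CAT(0) complex} is a proper CAT(0) space, with its geodesics as paths, partitioned as above into connected cells with convex closures.
\end{Def}

In a CAT(0) space $d(x,\cdot)^2$ is strictly convex, and the distance to a segment is convex \cite[II.1, II.2]{BH}. So a CAT(0) complex is a convex cell space. Examples are $\BT$, the Davis realization of a locally finite building, and their convex subcomplexes and polyhedral subdivisions.

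From now on $X$ is a convex cell space. If a height function $h$ has its minimum at $x$, the compact sets $\{h\le h(x)+\varepsilon\}$ intersect in $\{x\}$. Hence every point has a basis of neighbourhoods of the form $\{h<0\}$, with $h$ a height function.

A segment $[x,y]$ meets finitely many closed cells, each in a subsegment. We can therefore cut it at points $x=z_0,z_1,\dots,z_k=y$ so that the part strictly between $z_i$ and $z_{i+1}$ lies in one cell $\tau_{2i+1}$. With $\tau_{2i}=\cell{z_i}$ we have
\begin{equation}\label{eqcells}
\cell x=\tau_0\le\tau_1\ge\tau_2\le\dots\ge\tau_{2k}=\cell y.
\end{equation}
We put $\cell{x,y}=\tau_1$, the first cell entered on the way from $x$ to $y$, and $\cell{x,x}=\cell x$.

\begin{Def}
Let $O\subseteq X$ be open. A family of idempotents $e_\sigma$ of a ring, indexed by the cells meeting $O$, is \emph{geodesic on $O$} if
\begin{itemize}
\item[(G1)] $e_\sigma e_\tau=e_\tau e_\sigma=e_\sigma$ whenever $\tau\le\sigma$;
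\item[(G2)] $e_xe_ze_y=e_xe_y$ whenever $z\in[x,y]\subseteq O$.
\end{itemize}
For $O=X$ we speak of a \emph{geodesic system}.
\end{Def}

\begin{Rem}
Let $(e_v)$ be a consistent system on the vertices of $\BT$ and put $e_\sigma=\prod_{v\le\sigma}e_v$. Then (G1) holds. By \cite[Prop.~2.2]{MS}, $e_\tau e_\omega e_\sigma=e_\tau e_\sigma$ if $\omega$ lies in every apartment containing $\tau$ and $\sigma$. Since apartments are convex, (G2) holds too.
\end{Rem}

\begin{Lem}\label{lemfirst}
Assume \textup{(G1)}. Each of the following conditions, imposed on all segments $[x,y]\subseteq O$, is equivalent to \textup{(G2)}:
\[
\textup{(a)}\ \ e_xe_y=e_{\cell{x,y}}e_y,\qquad\qquad
\textup{(b)}\ \ e_ye_x=e_ye_{\cell{x,y}}.
\]
They imply $e_xe_y=e_{\tau_0}e_{\tau_1}\cdots e_{\tau_{2k}}$, in the notation of \eqref{eqcells}.
\end{Lem}

\begin{proof}
Taking $z\in\cell{x,y}$ in (G2) gives (a). From (a) and (G1) we get
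\[
e_{z_i}e_y=e_{\tau_{2i+1}}e_y=e_{\tau_{2i}}e_{\tau_{2i+1}}e_{z_{i+1}}e_y,
\]
and the product formula follows. Given $z\in[x,y]$, include it among the $z_i$. The formula for $[x,z]$, $[z,y]$ and $[x,y]$ gives $(e_xe_z)(e_ze_y)=e_xe_y$, which is (G2). For (b), pass to the opposite ring.
\end{proof}

Let $R$ be any commutative ring. A \emph{coefficient system} $\Gamma$ consists of $R$-modules $V_\sigma$ and maps $\varphi^\sigma_\tau:V_\sigma\to V_\tau$ for $\tau\le\sigma$, forming a functor. For a set of cells $Q$ put
\[
S_n(Q,\Gamma)=\bigoplus_{\sigma_0<\dots<\sigma_n\text{ in }Q}V_{\sigma_n},\qquad \partial=\sum_i(-1)^id_i,
\]
where $d_i$ omits $\sigma_i$, and $d_n$ also applies $\varphi^{\sigma_n}_{\sigma_{n-1}}$. The homology is $H_*(Q,\Gamma)$, and we write $X$ for the set of all cells. Thus $H_0(X,\Gamma)$ is the colimit of the $V_\sigma$; let $i_\sigma:V_\sigma\to H_0(X,\Gamma)$ be the canonical map. On a regular CW complex, $S_*$ is the chain complex of the barycentric subdivision. Filtering it by $\dim\sigma_n$ shows that it computes the usual cellular homology.

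We need two formal properties. First, $H_*(\St(\sigma),\Gamma)$ is $V_\sigma$ placed in degree zero: a contraction puts $\sigma$ in front of each flag that does not contain it. Second, let $Q$ and $Q'$ be stable under passing to larger cells. A flag in $Q\cup Q'$ lies in whichever of the two contains its least term, so there is a Mayer--Vietoris sequence for $Q\cup Q'$.

Idempotents $e_\sigma\in\End(V)$ satisfying (G1) define the system $\Gamma_e(V)=(e_\sigma V)_\sigma$, whose maps are the inclusions. The next definition records what this system looks like locally when $e$ is geodesic.

\begin{Def}\label{defsplit}
A \emph{splitting} of $\Gamma$ is a family of maps $\pi^\tau_\sigma:V_\tau\to V_\sigma$, for $\tau\le\sigma$, with $\pi^\tau_\sigma\varphi^\sigma_\tau=\mathrm{Id}$ and $\pi^\sigma_\omega\pi^\tau_\sigma=\pi^\tau_\omega$. It is \emph{geodesic} if every point $x$ has an open neighbourhood $O_x$, meeting only cells of $\St(\cell x)$, on which the idempotents $e^x_\sigma=\varphi^\sigma_x\pi^x_\sigma\in\End(V_x)$ are geodesic.
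\end{Def}

We always choose $O_x$ convex. Condition (G1) is automatic here. On $\St(\cell x)$, the system $\Gamma$ is isomorphic to $\Gamma_{e^x}(V_x)$.

\section{Height functions and acyclicity}\label{secheight}

Fix a height function $f$. On each closed cell $\bar\sigma$ it attains its minimum $m(\sigma)$ at a unique point $a_\sigma$. We call $\sigma$ \emph{critical} if $a_\sigma\in\sigma$. Every cell $\omega$ has the critical face $\cell{a_\omega}$, with the same value of $m$. The set $Q(f,t)=\{\sigma:m(\sigma)<t\}$ is finite, and consists of the cells meeting the open set $\{f<t\}$. For a critical cell $\sigma$ put
\[
D(\sigma)=\{\omega\ge\sigma: m(\omega)<m(\sigma)\}.
\]
List the critical cells as $\sigma_0,\sigma_1,\dots$ with $m$ non-decreasing, and let $Q_k=\bigcup_{i<k}\St(\sigma_i)$. Each $Q(f,t)$ is one of the $Q_k$.

\begin{Lem}\label{lemmorse}
Let $\sigma=\sigma_k$.
\begin{enumerate}
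\item If $y\ne a_\sigma$ and $f(y)\le m(\sigma)$, then $\cell{a_\sigma,y}\in D(\sigma)$.
\item $Q_k\cap\St(\sigma)=D(\sigma)$.
\item For every neighbourhood $O$ of $a_\sigma$ there is a height function $g$ such that $\{g<0\}\subseteq O\cap\{f<m(\sigma)\}$ and $Q(g,0)=D(\sigma)$.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) By strict convexity, $f<m(\sigma)$ strictly between $a_\sigma$ and $y$.

(2) If $\omega\ge\sigma$ and $\omega\ge\sigma_i$ with $i<k$, then $\bar\omega$ contains two distinct points where $f\le m(\sigma)$. Hence $m(\omega)<m(\sigma)$. Conversely, this inequality forces $\cell{a_\omega}=\sigma_i$ for some $i<k$.

(3) Choose a height function $h$ such that $\{h<0\}$ contains $a_\sigma$, lies in $O$ and meets only cells of $\St(\sigma)$. Put $g=\max(h,f-m(\sigma))$. Clearly $Q(g,0)\subseteq D(\sigma)$. If $\omega\in D(\sigma)$, then $g<0$ at the points of $[a_\sigma,a_\omega]\subseteq\bar\omega$ that are close to $a_\sigma$ and distinct from it. So $\omega\in Q(g,0)$.
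\end{proof}

By (3), the set along which a star is attached is again a sublevel set. This allows an induction. For idempotents $e_\sigma\in\End(V)$ and a set of cells $Q$, write $V_Q=\sum_{\sigma\in Q}e_\sigma V$ and $N_Q=\bigcap_{\sigma\in Q}\ker e_\sigma$.

\begin{Pro}\label{prosublevel}
Let $(e_\sigma)$ be idempotents of $\End(V)$, geodesic on $\{f<t\}$, and let $Q=Q(f,t)$. Then $V=V_Q\oplus N_Q$, the map $H_0(Q,\Gamma_e(V))\to V_Q$ is bijective, and $H_n(Q,\Gamma_e(V))=0$ for $n>0$.
\end{Pro}

\begin{proof}
We use induction on the cardinality of $Q$, for all $f$ and $t$ at once. Within the induction step we prove the three assertions successively for the sets $Q_k\subseteq Q$. They are trivial for $Q_0=\emptyset$. Assume them for $Q_k$, with $Q_{k+1}\subseteq Q$, and put $\sigma=\sigma_k$, $D=D(\sigma)$.

For $i<k$, the cell $\omega_i=\cell{a_\sigma,a_{\sigma_i}}$ belongs to $D\subseteq Q_k$ by Lemma \ref{lemmorse}. As $\{f<t\}$ is convex, Lemma \ref{lemfirst} gives
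\[
e_\sigma e_{\sigma_i}=e_{\omega_i}e_{\sigma_i},\qquad e_{\sigma_i}e_\sigma=e_{\sigma_i}e_{\omega_i}.
\]
By (G1), the cells $\sigma_i$ with $i<k$ suffice to define $V_{Q_k}$ and $N_{Q_k}$. So the first identity gives $e_\sigma V_{Q_k}\subseteq V_D$, whence
\begin{equation}\label{eqinter}
V_{Q_k}\cap e_\sigma V=V_D.
\end{equation}
The second gives $e_\sigma N_{Q_k}\subseteq N_{Q_k}$. Therefore
\[
V=\bigl(V_{Q_k}\oplus e_\sigma N_{Q_k}\bigr)\oplus(1-e_\sigma)N_{Q_k}=V_{Q_{k+1}}\oplus N_{Q_{k+1}}.
\]

The set $D$ is smaller than $Q$, since it omits $\sigma$. By Lemma \ref{lemmorse}(3), the induction hypothesis applies to it. The Mayer--Vietoris sequence of $Q_{k+1}=Q_k\cup\St(\sigma)$ then gives $H_n(Q_{k+1})=0$ for $n\ge2$, and an exact sequence
\[
0\to H_1(Q_{k+1})\to V_D\to V_{Q_k}\oplus e_\sigma V\to H_0(Q_{k+1})\to0.
\]
The middle map is injective. By \eqref{eqinter} its cokernel is $V_{Q_k}+e_\sigma V=V_{Q_{k+1}}$.
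\end{proof}

Letting $t$ tend to infinity, we obtain the resolution theorem.

\begin{Cor}\label{corres}
If $e$ is a geodesic system in $\End(V)$, then $S_*(X,\Gamma_e(V))$ is a resolution of $\sum_\sigma e_\sigma V$.
\end{Cor}

We now pass to systems for which only local information is available.

\begin{The}\label{thmacyclic}
Let $\Gamma$ have a geodesic splitting. For each critical cell $\sigma$ put $M_\sigma=\bigcap_{\omega\in D(\sigma)}\ker\pi^\sigma_\omega\subseteq V_\sigma$. Then
\begin{equation}\label{eqlocal}
V_\sigma=M_\sigma\oplus\sum_{\omega\in D(\sigma)}\varphi^\omega_\sigma(V_\omega).
\end{equation}
For $Q=X$ and for $Q=Q(f,t)$, we have $H_n(Q,\Gamma)=0$ if $n>0$, and the natural map
\[
\bigoplus_{\sigma\in Q\text{ critical}}M_\sigma\longrightarrow H_0(Q,\Gamma)
\]
is bijective. All the maps $i_\tau:V_\tau\to H_0(X,\Gamma)$ are injective.
\end{The}

\begin{proof}
Let $\sigma=\sigma_k$ and $x=a_\sigma$. Take $g$ as in Lemma \ref{lemmorse}(3) with $O=O_x$, and apply Proposition \ref{prosublevel} to $g$ and the idempotents $e^x_\omega$ of $V_\sigma$. This gives \eqref{eqlocal}. It also shows that $H_*(D(\sigma),\Gamma)$ lives in degree zero and maps isomorphically onto the second summand of \eqref{eqlocal}. The Mayer--Vietoris sequence now yields, by induction on $k$,
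\[
H_n(Q_{k+1},\Gamma)=0\quad(n>0),\qquad H_0(Q_{k+1},\Gamma)=H_0(Q_k,\Gamma)\oplus M_{\sigma_k}.
\]
The case $Q=X$ follows by taking the direct limit. Finally, given $\tau$, choose $f$ with its minimum in $\tau$. Then $\tau$ is critical and $D(\tau)$ is empty, so $M_\tau=V_\tau$.
\end{proof}

\section{The global idempotents}\label{secglobal}

In this section $X$ is a CAT(0) complex and $\Gamma$ has a geodesic splitting. We regard the $V_\sigma$ as submodules of $H=H_0(X,\Gamma)$, and indicate the dependence on a height function by a superscript. If $f$ has its minimum at $x$, Theorem \ref{thmacyclic} provides a projection $E^f$ of $H$ onto $V_x=M^f_{\cell x}$ which kills the other $M^f_\sigma$.

We first study how $E^f$ varies with $f$, and conclude that it depends only on $\cell x$. We then obtain the geodesic relation from a function whose sublevel sets are thin neighbourhoods of a segment. The resulting idempotents play the role of the local maps of \cite{Wang,Lan}.

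\begin{Lem}\label{lemkill}
Let $\omega$ be critical for $f$, and suppose $a^f_\omega\in O_z$. Then $M^f_\omega\subseteq V_z$. If $y\in O_z$, $y\neq a^f_\omega$ and $f(y)\le m^f(\omega)$, then $\pi^z_y(M^f_\omega)=0$.
\end{Lem}

\begin{proof}
We have $\omega\ge\cell z$. The cell $\delta=\cell{a^f_\omega,y}$ lies in $D^f(\omega)$, so $e^z_\delta$ kills $M^f_\omega$. By Lemma \ref{lemfirst}, $e^z_ye^z_\omega=e^z_ye^z_\delta$.
\end{proof}

\begin{Lem}\label{lemcont}
Let $f_n$ and $f$ be height functions with minima at $x_n$ and $x$. Suppose that $f_n\to f$ uniformly on bounded sets, and that $\bigcup_n\{f_n\le t\}$ is bounded for every $t$. Then $x_n\to x$, and each $v\in H$ satisfies $E^{f_n}v=\pi^x_{x_n}E^fv$ for all large $n$.
\end{Lem}

\begin{proof}
For a fixed cell $\omega$, the points $a^{f_n}_\omega$ stay in a compact set, and each of their limit points minimizes $f$ on $\bar\omega$. Hence they converge to $a^f_\omega$. Likewise $x_n\to x$, and we may assume $x_n\in O_x$.

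Write $v$ as a sum of elements of finitely many $V_\tau$, and choose $t$ larger than all the corresponding numbers $m^{f_n}(\tau)$. By Theorem \ref{thmacyclic}, $v$ lies in the sum of the $M^{f_n}_\omega$ with $m^{f_n}(\omega)<t$. These cells $\omega$ belong to a finite set independent of $n$. So it suffices to fix $\omega$ and prove the identity on $M^{f_n}_\omega$, for all large $n$ such that $\omega$ is critical for $f_n$. Put $z=a^f_\omega$. We may assume $a^{f_n}_\omega\in O_z$.

Suppose $z=x$. Then $E^f$ is the identity on $M^{f_n}_\omega\subseteq V_x$. If $\omega=\cell{x_n}$, both sides are the identity. Otherwise both vanish, by Lemma \ref{lemkill} with $y=x_n$.

Suppose $z\ne x$. For large $n$ we have $a^{f_n}_\omega\neq x_n$, so $E^{f_n}$ kills $M^{f_n}_\omega$. By Lemma \ref{lemmorse}(3), each of the finitely many cells of $D^f(\cell z)$ contains a point $y\in O_z$ with $f(y)<f(z)$. For large $n$ these points satisfy $f_n(y)<m^{f_n}(\omega)$. Lemma \ref{lemkill} then gives $M^{f_n}_\omega\subseteq M^f_{\cell z}$, which $E^f$ kills.
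\end{proof}

\begin{The}\label{thmglobal}
There is a unique geodesic system $(E_\sigma)$ in $\End(H)$ such that $E_\sigma H=V_\sigma$ and $E_\sigma|_{V_\tau}=\pi^\tau_\sigma$ for $\tau\le\sigma$. Consequently $(V,e)\mapsto\Gamma_e(V)$ is an equivalence from modules with a geodesic system such that $V=\sum e_\sigma V$ to coefficient systems with a geodesic splitting. Here morphisms commute with the idempotents, respectively with the splittings.
\end{The}

\begin{proof}
If $f$ and $g$ have their minimum at $x$, so does $f_s=(1-s)f+sg$ for $s\in[0,1]$. By Lemma \ref{lemcont}, $s\mapsto E^{f_s}v$ is locally constant for each $v$. Hence $E^f=E^g$, and we call this projection $E_x$. Applying the lemma to $d(x_n,\cdot)^2$, we get $E_{x_n}v=\pi^x_{x_n}E_xv$ for large $n$ whenever $x_n\to x$. Cells are connected, so $E_x$ depends only on $\cell x$. Letting points of $\sigma$ tend to a point of $\tau\le\sigma$, we find $E_\sigma=\pi^\tau_\sigma E_\tau$. This gives (G1) and $E_\sigma|_{V_\tau}=\pi^\tau_\sigma$.

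We now check condition (b) of Lemma \ref{lemfirst}. Let $x\ne y$, $\tau=\cell{x,y}$ and $N=\ker\pi^x_\tau$. The image of $E_x-E_\tau$ lies in $N$, so we must show $E_yN=0$. Let $F=\St(\cell x)\setminus\St(\tau)$. For $\omega\in F$, convexity gives $\bar\omega\cap[x,y]=\{x\}$. Consider the height functions
\[
f_n=d(y,\cdot)^2+n\,d(\cdot,[x,y]),
\]
whose minimum is at $y$. For $\omega\in F$ we have $m^{f_n}(\omega)\le d(x,y)^2$. Thus $a^{f_n}_\omega$ approaches $[x,y]$, and therefore tends to $x$. Fix $z\ne x$ in $[x,y]\cap\tau\cap O_x$. Choose $n$ so large that $f=f_n$ satisfies
\[
a^f_\omega\in O_x\quad\text{and}\quad m^f(\omega)>d(y,z)^2=f(z)\qquad\text{for all }\omega\in F.
\]
Let $M$ be the sum of the $M^f_\omega$ over the critical cells in $F$. None of these is $\cell y$, so $E_yM=0$. By Lemma \ref{lemkill}, $M\subseteq N$.

We claim that $V_\omega\subseteq V_\tau+M$ for all $\omega\in\St(\cell x)$, and argue by induction on $m^f(\omega)$. The case $\omega\ge\tau$ is clear. If $\omega\in F$, the critical cell $\sigma=\cell{a^f_\omega}$ satisfies $\cell x\le\sigma\le\omega$, so it lies in $F$. By \eqref{eqlocal},
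\[
V_\omega\subseteq V_\sigma\subseteq M+\sum_{\delta\in D^f(\sigma)}V_\delta,
\]
and $m^f(\delta)<m^f(\omega)$. This proves the claim. Thus $V_x=V_\tau+M$. Since $V_x=V_\tau\oplus N$, we get $N=M$ and $E_yN=0$.

By the product formula of Lemma \ref{lemfirst}, for any system as in the statement, $E_x|_{V_y}$ is the composite of the maps $\pi$ and $\varphi$ along \eqref{eqcells}. This proves uniqueness, and shows that $(H,E)$ is functorial in the split system. By Corollary \ref{corres}, this functor is quasi-inverse to $(V,e)\mapsto\Gamma_e(V)$.
\end{proof}

\section{Equivalences of abelian and derived categories}\label{seceq}

Let $X$ again be any convex cell space. Let $G$ be a locally profinite group with a compact open subgroup whose pro-order is invertible in $R$. Suppose that $G$ acts on $X$ by homeomorphisms preserving the cells and the paths, and that the stabilizers $G_\sigma$ are open. The algebra $\Hk(G)$ of locally constant, compactly supported distributions acts on every smooth representation.

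Let $\Coef_G$ be the abelian category of $G$-equivariant coefficient systems such that each $V_\sigma$ is a smooth representation of $G_\sigma$. For such a system, $S_*(X,\Gamma)$ is a complex of smooth representations. Fix a geodesic system $e$ in $\Hk(G)$ which is \emph{equivariant}, meaning that $e_{g\sigma}=ge_\sigma g^{-1}$.

\begin{Def}
We denote by $\Coef_e$ the full subcategory of those $\Gamma\in\Coef_G$ which admit a geodesic splitting such that, as maps $V_\tau\to H_0(X,\Gamma)$,
\begin{equation}\label{eqcoef}
e_\sigma\circ i_\tau=i_\sigma\circ\pi^\tau_\sigma\qquad(\tau\le\sigma).
\end{equation}
\end{Def}

\begin{The}\label{thmeq}
The category $\Rep^e_R(G)$ is a Serre subcategory of $\Rep_R(G)$. The functors $\Gamma_e$ and $H_0(X,-)$ are quasi-inverse equivalences between $\Rep^e_R(G)$ and $\Coef_e$. If \eqref{star} holds, then $\Gamma\in\Coef_G$ lies in $\Coef_e$ if and only if every $\varphi^\sigma_\tau$ is an isomorphism onto $e_\sigma V_\tau$.
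\end{The}

\begin{proof}
The functor $\Gamma_e$ is exact. By Corollary \ref{corres} and the long exact sequence of homology, so is $V\mapsto\sum e_\sigma V$. Hence $V\mapsto V/\sum e_\sigma V$ is exact, and its kernel $\Rep^e_R(G)$ is a Serre subcategory.

For $V\in\Rep^e_R(G)$, the same corollary gives a natural isomorphism $H_0(X,\Gamma_e(V))\simeq V$. The maps $\pi^\tau_\sigma=e_\sigma$ then form a geodesic splitting satisfying \eqref{eqcoef}.

Let $\Gamma\in\Coef_e$ and $H=H_0(X,\Gamma)$. By Theorem \ref{thmacyclic} the $V_\sigma$ embed in $H$, and they span it. We finish as in \cite{Wang,Lan}. By \eqref{eqcoef}, $e_\sigma$ is the identity on $V_\sigma$, and $e_\sigma V_\tau\subseteq V_\sigma$ whenever $\sigma$ and $\tau$ are comparable. For any points $x,y$, Lemma \ref{lemfirst} therefore gives
\[
e_xV_y=e_xe_yV_y=e_{\tau_0}\cdots e_{\tau_{2k}}V_y\subseteq V_x.
\]
So $e_xH=V_x$. Thus $H\in\Rep_R^e(G)$, and the $i_\sigma$ define a natural isomorphism $\Gamma\simeq\Gamma_e(H)$.

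Assume \eqref{star}. The stated condition holds for every $\Gamma_e(V)$, so it is necessary. If it holds for $\Gamma$, put $\pi^\tau_\sigma=(\varphi^\sigma_\tau)^{-1}e_\sigma$. For $\omega\ge\sigma\ge\tau$, the idempotent $e_\omega$ is supported in $G_\sigma\cap G_\tau$ and so commutes with $\varphi^\sigma_\tau$. Hence $\pi$ is a splitting. It is geodesic because $e^x_\sigma$ is the action of $e_\sigma$ on $V_x$. Finally \eqref{eqcoef} holds because $i_\tau$ is $G_\tau$-equivariant.
\end{proof}

\begin{Rem}
In \cite{Lan}, both \eqref{star} and the condition on $\varphi^\sigma_\tau$ are imposed only when $\tau$ is a vertex of $\BT$. This makes no difference. An element fixing the vertices of $\sigma$ stabilizes all its faces. Moreover, for a vertex $v\le\tau\le\sigma$, the map $\varphi^\tau_v$ identifies $e_\sigma V_\tau$ with $e_\sigma V_v$.
\end{Rem}

\begin{The}\label{thmder}
Assume \eqref{star}. Then $\Gamma_e:D(\Rep^e_R(G))\to D(\Coef_G)$ is fully faithful, and its essential image consists of the complexes with homology in $\Coef_e$.
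\end{The}

\begin{proof}
For $\Gamma\in\Coef_G$, the modules $e_\sigma V_\sigma$ form a subsystem $e\Gamma$, by \eqref{star} and (G1). The functor $\Gamma\mapsto e\Gamma$ is exact, and is the identity on $\Coef_e$. For a complex $\Gamma$ in $\Coef_G$, define
\[
L\Gamma=\Tot S_*(X,e\Gamma),\qquad (B\Gamma)_\sigma=\Tot S_*(\St(\sigma),e\Gamma),
\]
using direct sums. By \eqref{star}, the support of $e_{\sigma_n}$ stabilizes each flag $\sigma_0<\dots<\sigma_n$. So the summand indexed by this flag is fixed by $e_{\sigma_n}$, and hence by $e_\sigma$ for all $\sigma\le\sigma_n$. Therefore $L\Gamma$ is a complex in $\Rep^e_R(G)$, and $(B\Gamma)_\sigma\subseteq e_\sigma L\Gamma$. Inclusions and augmentations give natural morphisms
\begin{equation}\label{eqzigzag}
\Gamma\longleftarrow e\Gamma\longleftarrow B\Gamma\longrightarrow\Gamma_e(L\Gamma),\qquad L\Gamma_e(V)\longrightarrow V,
\end{equation}
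where $V$ is a complex in $\Rep^e_R(G)$.

The filtration by the length of flags is bounded below and exhaustive. For each set of cells $Q$ it gives a convergent spectral sequence
\[
H_n(Q,eH_j\Gamma)\Longrightarrow H_{n+j}\Tot S_*(Q,e\Gamma).
\]
So $L$ and $B$ preserve quasi-isomorphisms. Suppose that all $H_j\Gamma$ lie in $\Coef_e$. Then the sequence degenerates for $Q=\St(\sigma)$ and, by Theorem \ref{thmacyclic}, for $Q=X$. We obtain $H_jB\Gamma=H_j\Gamma$ and $H_jL\Gamma=H_0(X,H_j\Gamma)$. By Theorem \ref{thmeq}, all the arrows in \eqref{eqzigzag} are then quasi-isomorphisms.
\end{proof}

We end with the converse. Its local hypothesis only concerns the Hecke algebras of the stabilizers.

\begin{Pro}\label{proconverse}
Let $X$ be a CAT(0) complex. Let $e$ be an equivariant family of idempotents of $\Hk(G)$ which satisfies \eqref{star} and is geodesic on some neighbourhood of each point. If $H_0(X,\Gamma_e(V))\to V$ is bijective for all $V\in\Rep^e_R(G)$, then $e$ is geodesic.
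\end{Pro}

\begin{proof}
Let $V\in\Rep^e_R(G)$. The $e_\sigma$ define an equivariant geodesic splitting of $\Gamma_e(V)$. Theorem \ref{thmglobal} gives a geodesic system $E$ on $V$ with $E_\sigma V=e_\sigma V$, and it is equivariant by uniqueness. So $E_\sigma$ commutes with $G_\sigma$, and hence with $e_\sigma$. Commuting idempotents with the same image are equal. Thus (G2) holds in $\End(V)$. Take $V=\Hk(G)e_y$ and evaluate at $e_y$.
\end{proof}

\section{Applications}\label{secapp}

Our examples come from compact open subgroups $U_\sigma$ of pro-order invertible in $R$. We let $e_\sigma$ be the idempotent $e_{U_\sigma}$ that averages over $U_\sigma$.

\begin{Lem}\label{lemgroups}
Suppose that $U_\tau\subseteq U_\sigma$ for $\tau\le\sigma$.
\begin{enumerate}
\item If $U_{\cell{x,y}}\subseteq U_xU_y$ for all $x,y$, then $e$ is geodesic.
\item Suppose that $U_{g\sigma}=gU_\sigma g^{-1}$ and that $U_\sigma$ fixes $\bar\sigma$ pointwise. Suppose also that each $U_{\cell{x,y}}$ is topologically generated by subgroups lying in $U_x$ or in $U_y$. Then $e$ is equivariant, geodesic, and satisfies \eqref{star}.
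\end{enumerate}
\end{Lem}

\begin{proof}
Put $U'=U_{\cell{x,y}}\cap U_y$. In (1) we have $U_{\cell{x,y}}=U_xU'$. So $e_{\cell{x,y}}e_y=e_xe_{U'}e_y=e_xe_y$, and Lemma \ref{lemfirst} applies. In (2), $U_{\cell{x,y}}$ fixes $x$ and so normalizes $U_x$. Then $U_xU'$ is an open subgroup containing the generators, and (1) applies.
\end{proof}

\subsection*{The conjecture of Hristova and Rumynin}

\begin{Cor}\label{corHR}
Let $X$ be a CAT(0) complex whose cells form a regular CW complex. Attach a group $U_v$ as above to each vertex $v$. Assume that $U_vU_{v'}=U_{v'}U_v$ for vertices of a common cell, and put $U_\sigma=\prod_{v\le\sigma}U_v$. Assume that $U_v\subseteq U_xU_y$ for all points $x,y$ and all vertices $v$ of $\cell{x,y}$. Then, for every smooth representation $V$, the cellular chain complex of $(V^{U_\sigma})_\sigma$ is a resolution of $\sum_vV^{U_v}$.
\end{Cor}

\begin{proof}
For each vertex $v$ of $\cell{x,y}$ we have $U_vU_xU_y=U_xU_vU_y\subseteq U_xU_y$. So $U_{\cell{x,y}}\subseteq U_xU_y$. Apply Lemma \ref{lemgroups}(1) and Corollary \ref{corres}.
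\end{proof}

\begin{Rem}\label{remvertex}
Rumynin \cite[\S3.9]{Rum} asks whether acyclicity holds for idempotents $e_v$ which commute at adjacent vertices and satisfy $e_xe_ve_y=e_xe_y$ for all \emph{vertices} $x,y$ and $v\le\cell{x,y}$. It does not. Cut a Euclidean triangle into three triangles at an interior point. On $V=\mathbb Z$, put $e_v=1$ at the corners and $e_v=0$ at the interior vertex. Any two vertices are joined by an edge, so the conditions hold. The resulting coefficient system is constant on the boundary circle and zero elsewhere, so $H_1=\mathbb Z$.
\end{Rem}

\subsection*{Reductive groups}

Let $G$ be a reductive $p$-adic group and $p\in R^\times$. We recall the properties of the Moy--Prasad groups $G_{x,r+}$, for $x\in\BT$ and $r\ge0$; see \cite{MP} and \cite[\S13.2]{KP}. They are open pro-$p$ subgroups, they form a basis of neighbourhoods of $1$, and $gG_{x,r+}g^{-1}=G_{gx,r+}$. The group $G_{x,r+}$ fixes the closed facet of $x$ pointwise. For $x$ in an apartment $\mathcal A$, it is generated by the groups $U_\psi$ with $\psi(x)>r$. Here $\psi$ runs over the affine roots of $\mathcal A$ and the constants that index the jumps of the filtration of the minimal Levi subgroup.

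Let $X=\BT\times[0,\infty)$. Partition $\mathcal A\times[0,\infty)$ according to the signs of the affine functions $r$, $\psi(x)$ and $\psi(x)-r$. This locally finite partition is invariant under the stabilizer of $\mathcal A$ and refines the partition by facets. So it extends $G$-equivariantly to $X$, which becomes a CAT(0) complex. The group $U_{(x,r)}=G_{x,r+}$ depends only on the cell of $(x,r)$, and grows with the cell.

\begin{The}\label{thmred}
The resulting system $e$ on $\BT\times[0,\infty)$ is geodesic and satisfies \eqref{star}, and $\Rep_R(G)\simeq\Coef_e$. The direct factor of $\Rep_R(G)$ defined by any idempotent $\zeta$ of its centre is equivalent to $\Coef_{\zeta e}$.
\end{The}

\begin{proof}
After translation by $G$, any segment lies in $\mathcal A\times[0,\infty)$. If $\psi(x)-r$ is positive somewhere on it, then it is positive at an endpoint. So Lemma \ref{lemgroups}(2) applies. Every smooth vector is fixed by some $G_{x,r+}$, so $\Rep^e_R(G)=\Rep_R(G)$. The system $(\zeta e_\sigma)$ is again equivariant and geodesic, and it cuts out the factor defined by $\zeta$. Both equivalences follow from Theorem \ref{thmeq}, which does not require \eqref{star}.
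\end{proof}

\subsection*{Kac--Moody groups}

Let $(\mathfrak h,(\alpha_i)_{i\in I},(\alpha_i^\vee)_{i\in I})$ be a real realization of a generalized Cartan matrix, with Weyl group $W$ and set of positive roots $\Delta_+$. Choose $\varrho\in\mathfrak h$ with $\alpha_i(\varrho)=1$ for all $i$. Put
\[
K=\{y\in\mathfrak h:\alpha_i(y)\ge0\text{ for all }i,\text{ and the stabilizer }W_y\text{ is finite}\}.
\]
By \cite[Prop.~3.12]{Kac}, the Tits cone is the convex set of points at which only finitely many positive roots are negative, and its interior is $\TC=WK$. Applying this to $y-2\varepsilon\varrho$, we see that for each $y\in\TC$ there is $\varepsilon>0$ such that, on a neighbourhood of $y$,
\begin{equation}\label{eqheight}
\alpha\ge\varepsilon\hgt(\alpha)\quad\text{for all but finitely many }\alpha\in\Delta_+.
\end{equation}

Let $G$ be the associated maximal Kac--Moody group of Mathieu and Rousseau over a finite field of characteristic $p$, and let $p\in R^\times$. We use the following facts from \cite[\S3]{Rou} and \cite[\S8.5]{MarB}; the last is \cite[Prop.~4.2]{Mar}.
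\begin{itemize}
\item $G$ has a BN-pair $(B,N)$ with Weyl group $W$. Here $B=T\ltimes U_{\Delta_+}$, with $T$ finite and $U_{\Delta_+}$ open and pro-$p$.
\item Each closed set $\Psi\subseteq\Delta_+$ defines a closed subgroup $U_\Psi$, topologically generated by the root groups $U_{(\alpha)}=U_{\mathbb N\alpha\cap\Delta_+}$ with $\alpha\in\Psi$. It is normal in $B$ if $\Psi$ is an ideal of $\Delta_+$.
\item The groups $U_{\{\hgt>n\}}$ form a basis of neighbourhoods of $1$.
\item If $\dot w\in N$ lifts $w$ and $w\Psi\subseteq\Delta_+$, then $\dot wU_\Psi\dot w^{-1}=U_{w\Psi}$.
\end{itemize}

Let $\delta$ be the Weyl distance of the locally finite building $G/B$. Its \emph{conical realization} $X$ is the quotient of $G/B\times K$ in which $(c,y)\sim(c',y)$ if $\delta(c,c')\in W_y$. The images $cK$ of the sets $\{c\}\times K$ form a locally finite closed cover. For each chamber $c$, the retraction
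\[
\rho_c:X\to\TC,\qquad [c',y]\mapsto\delta(c,c')y,
\]
is continuous and proper, and identifies every apartment containing $c$ with $\TC$. In particular we identify the standard apartment with $\TC$. In the absence of a suitable metric, we construct height functions directly.

\begin{Lem}
There is a $W$-invariant, lower semicontinuous, convex function $\phi:\mathfrak h\to(0,\infty]$ which is finite exactly on $\TC$, and is smooth and strictly convex there.
\end{Lem}

\begin{proof}
We use the classical series of \cite[\S10.6]{Kac}. Choose a basis $(\lambda_j)$ of $\mathfrak h^*$ such that all $\lambda_j(\alpha_i^\vee)$ are positive integers, and put
\[
\phi(y)=\sum_j\sum_{w\in W}\exp\lambda_j(wy).
\]
This function is invariant, convex and lower semicontinuous. The map $w\mapsto\lambda_j-w\lambda_j$ embeds $W$ in $\sum\mathbb N\alpha_i$, so the series converges where all $\alpha_i$ are positive. By invariance and convexity it converges on $\TC$. Conversely, if it converges at $y$, then $\lambda_1(wy)$ attains its maximum, and does so at finitely many $w$. For such a $w$, the point $wy$ is dominant with finite stabilizer, so $y\in\TC$.

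Being convex, $\phi$ is continuous on $\TC$. By Dini's theorem the series converges locally uniformly on $\TC$, hence on $\TC+\sqrt{-1}\,\mathfrak h$. So $\phi$ is analytic. It is strictly convex because the $\lambda_j$ span $\mathfrak h^*$.
\end{proof}

\begin{Pro}\label{procone}
The affine segment between two points of $X$ does not depend on the apartment containing them. For these segments, every point of $X$ is the minimum point of a height function.
\end{Pro}

\begin{proof}
We imitate the Bruhat--Tits proof that affine buildings are CAT(0), replacing the squared distance by the Bregman divergence
\[
b(x,y)=\phi(y)-\phi(x)-d\phi_x(y-x)\qquad(x,y\in\TC).
\]
It is $W$-invariant, non-negative, and zero only for $x=y$. The function $b(x,\cdot)$, extended by $\infty$, is convex and lower semicontinuous on $\mathfrak h$ with a unique minimum. So its sublevel sets are compact subsets of $\TC$.

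For $x,y\in K$, the function $w\mapsto b(x,wy)$ is non-decreasing for the Bruhat order. Indeed, let $\alpha$ be a positive real root with $s_\alpha w>w$. Then $\alpha(wy)\ge0$, and
\[
b(x,s_\alpha wy)-b(x,wy)=\alpha(wy)\,d\phi_x(\alpha^\vee).
\]
The last factor is non-negative, because $t\mapsto\phi(x+t\alpha^\vee)$ is convex and symmetric about $-\alpha(x)/2\le0$.

Define $\tilde b([c_1,x],[c_2,y])=b(x,\delta(c_1,c_2)y)$. Changing the representatives moves $\delta(c_1,c_2)$ within its $(W_x,W_y)$-double coset. So $\tilde b$ is well defined on $X\times X$, and it equals $b$ on every apartment. For any chamber $c$, following a minimal gallery from $c_1$ to $c_2$ shows that $\delta(c,c_1)^{-1}\delta(c,c_2)$ is given by a subword of a reduced word for $\delta(c_1,c_2)$. Hence
\[
\tilde b(u,u')\ge b(\rho_cu,\rho_cu'),\quad\text{with equality if }u'\in cK.
\]

Let $y_0\ne y_1$ lie in an apartment, let $0<t<1$, and form $y_t=(1-t)y_0+ty_1$ there. Put $\kappa=(1-t)\phi(y_0)+t\phi(y_1)-\phi(y_t)>0$. Choose a chamber $c$ of this apartment with $y_t\in cK$. Since $b(x,\cdot)-\phi$ is affine, the last inequality gives
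\[
(1-t)\,\tilde b(u,y_0)+t\,\tilde b(u,y_1)\ \ge\ \tilde b(u,y_t)+\kappa\qquad(u\in X),
\]
with equality for $u=y_t$. Thus $y_t$ is the only point $u$ minimizing the left side, and is independent of the apartment. The inequality also shows that $\tilde b(u,\cdot)$ is strictly convex. For $u=[c_1,x]$ this function is $b(x,\cdot)\circ\rho_{c_1}$. So it is a height function with its minimum at $u$.
\end{proof}

Fix $r\ge0$. Partition $K$ according to the signs of the $\alpha_i$ and of the $\alpha-r$, for $\alpha\in\Delta_+$, and translate by $G$. By \eqref{eqheight} and Proposition \ref{procone}, $X$ becomes a convex cell space. For $y\in K$, the roots with $\alpha(y)>r$ form a cofinite, $W_y$-stable ideal of $\Delta_+$. The corresponding group $U_{y,r}$ is therefore open, and normal in the stabilizer $BW_yB$ of $y$. Put $U_{gy,r}=gU_{y,r}g^{-1}$. These groups depend only on the cell, grow with it, and fix its closure pointwise. Let $e^{(r)}$ be the associated system of idempotents.

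\begin{The}\label{thmKM}
\begin{enumerate}
\item The system $e^{(r)}$ is geodesic and satisfies \eqref{star}, so Theorems \ref{thmeq} and \ref{thmder} apply to it. In particular $\Rep_R(G)\simeq\Coef_{e^{(1)}}$.
\item Every finitely generated smooth representation $V$ has a finite resolution by finite direct sums of representations $\ind_P^G(V^U)$, where $P$ is compact open and $U$ is an open normal subgroup of $P$. If $R$ is a field of characteristic zero and $V$ is admissible, these terms are finitely generated and projective.
\end{enumerate}
\end{The}

\begin{proof}
(1) Let $x,y\in X$, and choose $z\in[x,y]\cap\cell{x,y}$. After translating by $G$, we may assume that $[x,y]\subseteq\TC$ and $\cell{x,y}\subseteq K$. Then $x\in K$, and $y=wy'$ with $y'\in K$. If $\alpha(z)>r$, then $\alpha(x)>r$ or $\alpha(y)>r$. In the first case $U_{(\alpha)}\subseteq U_{x,r}$. In the second, $(w^{-1}\alpha)(y')>r$, so $w^{-1}\alpha$ is positive and
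\[
U_{(\alpha)}=\dot wU_{(w^{-1}\alpha)}\dot w^{-1}\subseteq U_{y,r}.
\]
Thus Lemma \ref{lemgroups}(2) applies. Since $U_{\varrho/n,1}=U_{\{\hgt>n\}}$, the system $e^{(1)}$ cuts out all of $\Rep_R(G)$.

(2) Choose $r$ so that $V$ is generated by its $U_{\varrho,r}$-invariants. Refine the cells using also the signs of the $\alpha-1$. Let $K'\subseteq K$ be the set on which all positive imaginary roots are at least $1$, and let $Y=GK'$. As $W$ permutes these roots, $Y$ meets each apartment in a convex set. So $Y$ is a closed convex union of cells containing $\varrho$, and is itself a convex cell space. By Corollary \ref{corres}, $S_*(Y,\Gamma_{e^{(r)}}(V))$ resolves $V$.

Every flag in $Y$ is conjugate to a flag in $K'$ and has a compact open stabilizer. It remains to show that $K'$ has finitely many cells. For each $J\subseteq I$ with $W_J$ infinite, choose a positive imaginary root supported in $J$ \cite[Thm.~5.6]{Kac}. Let $h\ge1$ bound the heights of these roots. For $y\in K'$ put $J=\{i:\alpha_i(y)<1/h\}$. Then $W_J$ is finite, since otherwise the chosen root would be less than $1$ at $y$. So there is a point $y_J\in K$ at which $\alpha_i$ equals $0$ for $i\in J$ and $1/h$ otherwise. We have $\alpha(y)\ge\alpha(y_J)$ for all $\alpha\in\Delta_+$. Applying \eqref{eqheight} to the finitely many $y_J$, we see that only finitely many positive roots take a value at most $\max(1,r)$ somewhere on $K'$. Hence $K'$ has finitely many cells.

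In characteristic zero, smooth representations of a compact group are projective, and compact induction from an open subgroup preserves projectives. This gives the last assertion.
\end{proof}

Finitely generated projective resolutions for Kac--Moody groups were sought in \cite[\S5]{HR} and \cite[\S3.8]{Rum}. Part (2) provides them in the admissible case, on the conical realization rather than on the Davis building.

\begin{thebibliography}{BKV16}

\bibitem[BCM19]{BCM} D.~Barbasch, D.~Ciubotaru and A.~Moy, \textsl{An Euler--Poincar\'e formula for a depth zero Bernstein projector}, Represent. Theory \textbf{23} (2019).

\bibitem[BB97]{BB} M.~Bestvina and N.~Brady, \textsl{Morse theory and finiteness properties of groups}, Invent. Math. \textbf{129} (1997).

\bibitem[BS17]{BS} M.~Bestvina and G.~Savin, \textsl{Bounded contractions for affine buildings}, arXiv:1708.03707.

\bibitem[BKV16]{BKV} R.~Bezrukavnikov, D.~Kazhdan and Y.~Varshavsky, \textsl{On the depth $r$ Bernstein projector}, Selecta Math. \textbf{22} (2016).

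\bibitem[BH99]{BH} M.~Bridson and A.~Haefliger, \textsl{Metric spaces of non-positive curvature}, Springer, 1999.

\bibitem[Dat18]{Dat} J.-F. Dat, \textsl{Equivalences of tame blocks for $p$-adic linear groups}, Math. Ann. \textbf{371} (2018).

\bibitem[DF26]{DF} J.-F. Dat and J.~Fintzen, \textsl{Parametrization and reduction to depth zero of $\overline{\mathbb Z}[\frac1p]$-blocks of tame $p$-adic groups}, arXiv:2602.12333.

\bibitem[FKS17]{FKS} M.~Finkelberg, M.~Kapranov and V.~Schechtman, \textsl{Fourier transform on hyperplane arrangements}, arXiv:1712.07432.

\bibitem[HR18]{HR} K.~Hristova and D.~Rumynin, \textsl{Kac--Moody groups and cosheaves on Davis building}, J. Algebra \textbf{515} (2018); arXiv:1704.07880.

\bibitem[Kac90]{Kac} V.~Kac, \textsl{Infinite-dimensional Lie algebras}, third edition, Cambridge University Press, 1990.

\bibitem[KP23]{KP} T.~Kaletha and G.~Prasad, \textsl{Bruhat--Tits theory: a new approach}, Cambridge University Press, 2023.

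\bibitem[KS16]{KS} M.~Kapranov and V.~Schechtman, \textsl{Perverse sheaves over real hyperplane arrangements}, Ann. of Math. \textbf{183} (2016).

\bibitem[Lan21]{Lan} T.~Lanard, \textsl{Equivalence of categories between coefficient systems and systems of idempotents}, Represent. Theory \textbf{25} (2021).

\bibitem[Mar14]{Mar} T.~Marquis, \textsl{Abstract simplicity of locally compact Kac--Moody groups}, Compos. Math. \textbf{150} (2014); numbering as in arXiv:1301.3681.

\bibitem[Mar18]{MarB} T.~Marquis, \textsl{An introduction to Kac--Moody groups over fields}, EMS, 2018.

\bibitem[MS10]{MS} R.~Meyer and M.~Solleveld, \textsl{Resolutions for representations of reductive $p$-adic groups via their buildings}, J. Reine Angew. Math. \textbf{647} (2010).

\bibitem[MP94]{MP} A.~Moy and G.~Prasad, \textsl{Unrefined minimal $K$-types for $p$-adic groups}, Invent. Math. \textbf{116} (1994).

\bibitem[Rou16]{Rou} G.~Rousseau, \textsl{Groupes de Kac--Moody d\'eploy\'es sur un corps local, II. Masures ordonn\'ees}, Bull. Soc. Math. France \textbf{144} (2016).

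\bibitem[Rum17]{Rum} D.~Rumynin, \textsl{Kac--Moody groups and their representations}, arXiv:1712.06484.

\bibitem[SS97]{SS} P.~Schneider and U.~Stuhler, \textsl{Representation theory and sheaves on the Bruhat--Tits building}, Publ. Math. IH\'ES \textbf{85} (1997).

\bibitem[Wan17]{Wang} H.~Wang, \textsl{L'espace sym\'etrique de Drinfeld et correspondance de Langlands locale II}, Math. Ann. \textbf{369} (2017).

\end{thebibliography}
\end{document}
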